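# Integrating abelian extensions of infinite-dimensional Lie groups with singular chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Neeb's integrability criterion for abelian extensions of a connected locally convex Lie group $G$ by a smooth, possibly disconnected, $G$-module $A$. An extension exists exactly when there is an equivariant homomorphism from the smooth $1$-cycles of $G$ to $A$ with prescribed values on boundaries. The extension is then a subquotient of a semidirect product. The period and flux conditions are what is needed to find such a homomorphism by extending a map into a divisible group. We also derive Neeb's exact sequence relating the second cohomology of $G$ to that of its Lie algebra.

## Introduction

Let $G$ be a connected Lie group modeled on a locally convex space, and let $A$ be a smooth $G$-module with identity component $\mathfrak a/\Gamma_A$. A continuous cocycle $\omega\in Z^2_c(\mathfrak g,\mathfrak a)$ defines a Lie algebra extension $\mathfrak a\oplus_\omega\mathfrak g$, which need not come from an extension of $G$ by $A$. The main theorem of [Ne04] (Theorem VI.7 there) says that it comes from a connected one if and only if two conditions hold. The periods of $\omega$ on $\pi_2(G)$ must lie in $\Gamma_A$, and the flux homomorphism on $\pi_1(G)$ must factor through a surjection onto $\pi_0(A)$ in a specified way. This note contains a new proof of that theorem, in the same generality.

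The original proof builds on the central case [Ne02]. It constructs a group $2$-cocycle on the universal covering $\tilde G$ by integration over triangles, makes this cocycle locally smooth, computes its Taylor expansion, and globalizes the local Lie group structure. It then identifies the flux in the adjoint action of the resulting group, divides by a lift of a subgroup of $\pi_1(G)$, and identifies the new kernel with $A$. Hekmati [He10] and Vizman [Vi08] replaced the first half by a construction with a cocycle on the path group. This yields an extension of $\tilde G$, equivalently an extension of $G$ with an enlarged kernel, and leaves the descent to a prescribed module $A$ to be done.

The proof below works on $G$ itself. It uses no covering group, no group $2$-cocycle and no manifold of paths. Let $C_1$ be the group of smooth singular $1$-chains of $G$. The triples $(a,c,g)$ with $\partial c=[g]-[\mathbf 1]$ form a subgroup of $(A\oplus C_1)\rtimes G$, which is an extension of $G$ by $A\oplus Z_1$. Any equivariant homomorphism $h\colon Z_1\to A$ turns it into an extension by $A$. If $h$ is given on boundaries by integrating the $2$-form of $\omega$, a single variation formula (Lemma I.4) supplies the smooth structure, the Lie algebra, and the relation between equivariance and flux. The existence of $h$ is then a problem about abelian groups, in which $\pi_0(A)$ causes no extra work.

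Several ingredients are known.

- The maps $h$ are the differential characters of Cheeger and Simons [CS85], with values in a module.
- Recovering a bundle from its holonomy is classical; see [Ko70], [PS86, Ch. 4], and, for the use of the chain homotopy operator, [Ig95].
- That holonomy-preserving actions lift to central extensions, and that flux obstructs the invariance of a character, is developed in [NV03] and [DJNV19].
- Algebraically, our group is an instance of the description of extensions through the augmentation ideal [Gr70].
- The connection form in Section 0, the integral over tori in Lemma IV.1, and the use of divisibility have counterparts in [Ne04, IV.5, VI.6, VI.8]. Toric periods also appear in [IZ26].

Our contribution is to apply characters to the action of $G$ on itself with module coefficients, so that the whole criterion reduces to Proposition IV.2. No result of [Ne02] or [Ne04] is used.

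Section I contains the variation formula. Sections II and III pass from characters to extensions and back, and Section IV proves the criterion. Section V, which the criterion does not need, derives the exact sequence of [Ne04, Th. VII.2]. Two standard facts on singular homology are proved in Appendix A.

## 0. Preliminaries and notation

Manifolds are Hausdorff and modeled on real locally convex spaces. We use the calculus of [Mil83] and [GN26], including Stokes' Theorem on simplices and the smooth dependence of integrals on parameters. Maps on simplices and intervals are smooth up to the boundary.

Throughout, $G$ is a connected Lie group with Lie algebra $\mathfrak g$, and $A$ is an abelian Lie group, written additively, on which $G$ acts smoothly by automorphisms. Its Lie algebra $\mathfrak a$ is sequentially complete, and $A_0\cong\mathfrak a/\Gamma_A$ with $\Gamma_A$ discrete. The quotient map $q_A\colon\mathfrak a\to A_0$ is $G$-equivariant. A smooth map $f\colon X\to A$ has a closed logarithmic derivative $df\in\Omega^1(X,\mathfrak a)$, and for every smooth path $p$ in $X$,
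$$f(p(1))-f(p(0))=q_A\Big(\int_p df\Big).\tag{0.1}$$

An $\mathfrak a$-valued form $\eta$ on $G$ is *equivariant* if $\lambda_g^*\eta=g.\eta$ for all left translations $\lambda_g$. Each continuous Lie algebra cochain $\beta$ extends to a unique equivariant form $\beta^{\rm eq}$. Evaluation on left invariant vector fields gives the Chevalley–Eilenberg identity $d(\beta^{\rm eq})=(d_{\mathfrak g}\beta)^{\rm eq}$ [CE48]. We fix $\omega\in Z^2_c(\mathfrak g,\mathfrak a)$ and write $\Omega:=\omega^{\rm eq}$ for the associated closed $2$-form.

**Extensions.** An *extension* of $G$ by $A$ is an exact sequence of Lie groups $A\hookrightarrow\hat G\xrightarrow{q}G$ which is a smooth principal $A$-bundle and in which $yay^{-1}=q(y).a$. It *integrates* $\omega$ if its Lie algebra extension is equivalent to $\mathfrak a\oplus_\omega\mathfrak g$, where
$$[(v,x),(v',x')]=(x.v'-x'.v+\omega(x,x'),[x,x']).$$
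Such an equivalence has the form $(p,\mathbf L(q))$ for a continuous linear projection $p\colon\hat{\mathfrak g}\to\mathfrak a$. It preserves brackets precisely when $d_{\hat{\mathfrak g}}p=-\mathbf L(q)^*\omega$. Putting $\Theta=p^{\rm eq}$, we see that $\hat G$ integrates $\omega$ if and only if there is a form $\Theta\in\Omega^1(\hat G,\mathfrak a)$ with
$$\lambda_y^*\Theta=q(y).\Theta\quad(y\in\hat G),\qquad \Theta_{\mathbf 1}|_{\mathfrak a}=\mathrm{id},\qquad d\Theta=-q^*\Omega.\tag{0.2}$$

The *connecting homomorphism* $\pi_1(G)\to\pi_0(A)$ of an extension sends a loop to the component of the endpoint of a lift starting at $\mathbf 1$. By the exact homotopy sequence, it is surjective if and only if $\hat G$ is connected.

**The characteristic homomorphism.** For $b\in A$, let $\theta_A(b)\colon\mathfrak g\to\mathfrak a$ be the derivative at $\mathbf 1$ of the orbit map $g\mapsto g.b$. The logarithmic derivative of this map is equivariant, so
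$$d(g\mapsto g.b)=\theta_A(b)^{\rm eq}.\tag{0.3}$$
Hence $\theta_A$ is a homomorphism $A\to Z^1_c(\mathfrak g,\mathfrak a)$. Since $\theta_A(q_A(v))=d_{\mathfrak g}v$, we have $\theta_A(A_0)=B^1_c(\mathfrak g,\mathfrak a)$. The induced map $\bar\theta_A\colon\pi_0(A)\to H^1_c(\mathfrak g,\mathfrak a)$ is the *characteristic homomorphism*.

**Periods and flux.** Let $C_n\supseteq Z_n\supseteq B_n$ be the groups of smooth singular chains, cycles and boundaries of $G$, with integer coefficients. They are $G$-modules under left translation. By Lemma A.1, $Z_n/B_n$ is the usual singular homology $H_n(G)$. In particular $Z_1/B_1\cong\pi_1(G)$, because $\pi_1(G)$ is abelian.

Integrating $\Omega$ over spherical cycles gives the *period map* $\mathrm{per}_\omega\colon\pi_2(G)\to\mathfrak a$, whose image is denoted $\Pi_\omega$. For $z\in Z_1$ and $x\in\mathfrak g$, put
$$\Phi(z)(x):=\int_z i_{x_r}\Omega,$$
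where $x_r$ is the right invariant vector field with value $x$ at $\mathbf 1$. Lemma I.2(c) below shows that
$$F_\omega\colon\pi_1(G)\to H^1_c(\mathfrak g,\mathfrak a),\qquad [z]\mapsto-[\Phi(z)]$$
is well defined. This is the *flux homomorphism*, with the sign used in [Ne04].

## I. Families of chains and characters

**Definition I.1.** A *family* over a manifold $X$ (possibly an interval) is a finite formal sum $c=\sum n_i\alpha_i$, with $n_i\in\mathbb Z$, of smooth maps $\alpha_i\colon X\times[0,1]\to G$. It has a value $c_m\in C_1$ at each $m\in X$. Its boundary is the formal sum of maps $X\to G$
$$\partial c=\sum n_i\big([\alpha_i(\cdot,1)]-[\alpha_i(\cdot,0)]\big),$$
and $c$ is *closed* if this formal sum vanishes. Families can be pulled back along smooth maps, and multiplied pointwise from the left by smooth maps $X\to G$.

We define $\tau(c)\in\Omega^1(X,\mathfrak a)$ by
$$\tau(c)(v):=\sum n_i\int_0^1(\alpha_i^*\Omega)(v,\partial_t)\,dt .$$
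This form is additive in $c$, commutes with pull-backs, and vanishes for constant families. Moreover, $\tau(gc)=g.\tau(c)$ for fixed $g\in G$.

**Lemma I.2.**

(a) *$d\tau(c)=-\sum n_i\big(\alpha_i(\cdot,1)^*\Omega-\alpha_i(\cdot,0)^*\Omega\big)$.*

(b) *If $c$ is closed and $p$ is a smooth path in $X$, there is a chain $p\times c\in C_2$ with*
$$\partial(p\times c)=c_{p(1)}-c_{p(0)},\qquad\int_{p\times c}\Omega=\int_p\tau(c).$$

(c) *For $z\in Z_1$, the closed family $g\mapsto gz$ over $G$ has $\tau=\Phi(z)^{\rm eq}$. Moreover, $\Phi(z)\in Z^1_c(\mathfrak g,\mathfrak a)$, and*
$$\Phi(\partial s)=d_{\mathfrak g}\Big(\int_s\Omega\Big)\qquad(s\in C_2).$$

**Proof.** (a) Let $\eta=\alpha_i^*\Omega$, and let $v,w$ be constant vector fields in a chart of $X$. Since $\eta$ is closed,
$$v\,\eta(w,\partial_t)-w\,\eta(v,\partial_t)=-\partial_t\,\eta(v,w).$$
Integrate over $t$ and sum over $i$.

(b) Cut each square $(u,t)\mapsto\alpha_i(p(u),t)$ along its diagonal into two oriented triangles, and sum with the coefficients $n_i$. In the boundary the diagonals cancel, and the edges $t=0,1$ cancel because $\partial c=0$. The formula for the integral is Fubini's Theorem.

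(c) The form $\tau$ of this family is equivariant, and its value at $\mathbf 1$ is $\Phi(z)$. It is closed by (a), so $\Phi(z)$ is a cocycle. Now let $s$ be a smooth $2$-simplex and $p$ a smooth path in $G$ with $p(0)=\mathbf 1$. Stokes' Theorem for $(t,y)\mapsto p(t)s(y)$ on $[0,u]\times\Delta_2$ gives
$$p(u).\int_s\Omega-\int_s\Omega=\int_{p|[0,u]}\Phi(\partial s)^{\rm eq}.$$
Differentiate at $u=0$. ∎

**Definition I.3.** A *character* for $\omega$ is a group homomorphism $h\colon Z_1\to A$ with
$$h(\partial s)=q_A\Big(\int_s\Omega\Big)\qquad(s\in C_2).$$
It is *equivariant* if $h(gz)=g.h(z)$ for all $g\in G$ and $z\in Z_1$. As $h(B_1)\subseteq A_0$, every character induces a homomorphism $\bar h\colon\pi_1(G)\to\pi_0(A)$.

No continuity is required of $h$. The next lemma shows that it is automatic.

**Lemma I.4** (Variation formula). *If $h$ is a character and $c$ is a closed family over $X$, then the map $h(c)\colon X\to A$, $m\mapsto h(c_m)$, is smooth, and $d(h(c))=\tau(c)$.*

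**Proof.** In a convex chart around $m_0$, apply Lemma I.2(b) to the segment from $m_0$ to $m$:
$$h(c_m)=h(c_{m_0})+q_A\Big(\int_0^1\tau(c)_{m_0+u(m-m_0)}(m-m_0)\,du\Big).$$
The right side is smooth in $m$, and its derivative at $m_0$ is $\tau(c)_{m_0}$. ∎

**Lemma I.5.** *A character $h$ is equivariant if and only if $\theta_A\circ h=\Phi$.*

**Proof.** Fix $z\in Z_1$. The maps $g\mapsto h(gz)$ and $g\mapsto g.h(z)$ agree at $\mathbf 1$. By Lemmas I.4 and I.2(c) and by (0.3), their logarithmic derivatives are $\Phi(z)^{\rm eq}$ and $\theta_A(h(z))^{\rm eq}$. Since $G$ is connected, the maps coincide exactly when these forms do. ∎

## II. From characters to extensions

**Proposition II.1.** *Every equivariant character $h$ determines an extension $\hat G_h$ of $G$ by $A$ which integrates $\omega$ and has connecting homomorphism $\bar h$.*

**Proof.** (1) *The group.* In the semidirect product $(A\oplus C_1)\rtimes G$, the multiplication is
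$$(a,c,g)(a',c',g')=(a+g.a',\,c+gc',\,gg').$$
The subset
$$E:=\{(a,c,g):\partial c=[g]-[\mathbf 1]\}$$
is a subgroup. It maps onto $G$ with kernel $A\oplus Z_1$, and conjugation on this kernel is the given action of $G$. Since $h$ is equivariant,
$$N:=\{(-h(z),z,\mathbf 1):z\in Z_1\}$$
is normal in $E$. Put $\hat G_h:=E/N$, and write $[a,c,g]$ for its elements. With $a\mapsto[a,0,\mathbf 1]$ and $q[a,c,g]=g$, this is an extension of the abstract group $G$ by the module $A$.

(2) *The smooth structure.* Call a map $f\colon X\to\hat G_h$ *admissible* if $f=[a,c,g]$, where $a\colon X\to A$ and $g\colon X\to G$ are smooth and $c$ is a family with $\partial c=[g]-[\mathbf 1]$. Pointwise products and inverses of admissible maps are admissible, by the formula for the multiplication. So are their pull-backs along smooth maps.

Cover $G$ by the domains $U$ of charts with convex image. Over each $U$ there is a family $b^U$ with $\partial b^U=[\mathrm{id}_U]-[\mathbf 1]$: add a fixed path from $\mathbf 1$ to some $u_0\in U$ to the segments from $u_0$ to the points of $U$. We obtain admissible bijections
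$$\phi_U\colon A\times U\to q^{-1}(U),\qquad(a,u)\mapsto[a,b^U_u,u].$$
If $f=[a,c,g]$ is admissible, then on $g^{-1}(U)$
$$\phi_U^{-1}\circ f=\big(a+h(c-g^*b^U),\,g\big).\tag{2.1}$$
The family $c-g^*b^U$ is closed, so this map is smooth by Lemma I.4.

Taking $f=\phi_V$ shows that the $\phi_U$ form an atlas of a smooth principal $A$-bundle over $G$. Its total space is Hausdorff because $A$ and $G$ are. By (2.1), every admissible map is smooth. This applies to $(m,m')\mapsto\phi_U(m)\phi_V(m')^{-1}$, so $\hat G_h$ is a Lie group.

(3) *The Lie algebra.* Define $\Theta_U$ on $q^{-1}(U)$ by $\phi_U^*\Theta_U=da+\tau(b^U)$. By (2.1) and Lemma I.4, every admissible $f=[a,c,g]$ satisfies
$$f^*\Theta_U=da+\tau(c-g^*b^U)+g^*\tau(b^U)=da+\tau(c).$$
The result does not depend on $U$. Hence the $\Theta_U$ combine to a global form $\Theta$ with $f^*\Theta=da+\tau(c)$ for all admissible $f$.

Multiplying $f$ from the left by a fixed element $[a_0,c_0,g_0]$ changes $da+\tau(c)$ to $g_0.(da+\tau(c))$. The choice $f=[a,0,\mathbf 1]$ gives $\Theta_{\mathbf 1}|_{\mathfrak a}=\mathrm{id}$. Lemma I.2(a) gives $f^*d\Theta=-g^*\Omega$. Thus (0.2) holds, and $\hat G_h$ integrates $\omega$.

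(4) *The connecting homomorphism.* Let $\alpha$ be a smooth loop at $\mathbf 1$, and put $\alpha_u(t)=\alpha(ut)$. Then $u\mapsto[0,\alpha_u,\alpha(u)]$ is a smooth lift of $\alpha$ from $h(\alpha_0)$ to $h(\alpha)$. The constant path $\alpha_0$ bounds a constant $2$-simplex, so $h(\alpha_0)=0$. ∎

## III. From extensions to characters

**Proposition III.1.** *If an extension $\hat G$ integrates $\omega$, then there is an equivariant character $h$ for which $\bar h$ is the connecting homomorphism of $\hat G$.*

**Proof.** We take the holonomy of a form $\Theta$ as in (0.2).

(1) *Every smooth simplex $s$ in $G$ has a smooth lift to $\hat G$.* It has a continuous lift $\ell$, since bundles over a simplex are trivial. On the members of a sufficiently fine finite open cover of the simplex, there are smooth lifts of the form $q_A(f_j)\ell$ with $f_j$ continuous and $\mathfrak a$-valued. The differences $f_j-f_k$ are smooth, because $q_A$ is a local diffeomorphism. For a subordinate smooth partition of unity $(\rho_j)$ on the simplex, the lift $q_A(\sum\rho_jf_j)\ell$ is smooth.

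(2) *Definition of $h$.* For smooth maps $a\colon X\to A$ and $f\colon X\to\hat G$, we have
$$(af)^*\Theta=da+f^*\Theta.\tag{3.1}$$
This follows from the product rule, the first two conditions in (0.2), and the identity $ay=y\,(q(y)^{-1}.a)$.

Choose any function $r\colon\hat G\to A$ with $r(ay)=a+r(y)$, and extend it additively to $0$-chains. For $c\in C_1$, lift each path of $c$ to obtain a chain $\hat c$, and put
$$k_r(c):=r(\partial\hat c)-q_A\Big(\int_{\hat c}\Theta\Big).$$
Two lifts of a path differ by a smooth path in $A$. By (3.1) and (0.1), $k_r(c)$ is therefore independent of the lifts.

Any other choice of $r$ has the form $r+\varphi\circ q$ for a function $\varphi\colon G\to A$, and
$$k_{r+\varphi\circ q}(c)=k_r(c)+\varphi(\partial c).\tag{3.2}$$
So $h:=k_r|_{Z_1}$ does not depend on $r$.

(3) *Properties of $h$.* For a $2$-simplex $s$ with smooth lift $\hat s$, Stokes' Theorem gives
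$$h(\partial s)=-q_A\Big(\int_{\partial\hat s}\Theta\Big)=q_A\Big(\int_s\Omega\Big),$$
so $h$ is a character. If $q(y)=g$, then $r^y(y'):=g^{-1}.r(yy')$ is another possible choice of $r$. Using $y\hat c$ as a lift of $gc$, we get
$$k_r(gc)=g.k_{r^y}(c).\tag{3.3}$$
Hence $h$ is equivariant. Finally, let $\hat\alpha$ be a lift, starting at $\mathbf 1$, of a loop $\alpha$ at $\mathbf 1$. Then $r(\partial\hat\alpha)=\hat\alpha(1)$, so $h(\alpha)\in\hat\alpha(1)+A_0$. ∎

## IV. The integrability criterion

**Lemma IV.1.** *If $\Pi_\omega\subseteq\Gamma_A$ and $\Phi(Z_1)\subseteq\theta_A(A)$, then $\int_s\Omega\in\Gamma_A$ for every $s\in Z_2$.*

**Proof.** By Lemma A.2, it suffices to consider a torus $T(u,t)=\alpha(u)\beta(t)$, where $\alpha,\beta$ are smooth loops at $\mathbf 1$. Choose $b\in A$ with $\Phi(\beta)=\theta_A(b)$. By Lemma I.2(b),(c), (0.3) and (0.1),
$$q_A\Big(\int_T\Omega\Big)=q_A\Big(\int_\alpha\theta_A(b)^{\rm eq}\Big)=\alpha(1).b-\alpha(0).b=0.\qquad∎$$

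**Proposition IV.2.** *Let $\varepsilon\colon\pi_1(G)\to\pi_0(A)$ be a homomorphism. An equivariant character $h$ with $\bar h=\varepsilon$ exists if and only if*
$$\Pi_\omega\subseteq\Gamma_A\qquad\text{and}\qquad F_\omega=-\bar\theta_A\circ\varepsilon.$$

**Proof.** Suppose that $h$ exists. For $s\in Z_2$ we have $q_A(\int_s\Omega)=h(\partial s)=0$, which gives the first condition. The second is the identity of Lemma I.5, taken modulo coboundaries.

Conversely, assume both conditions. Consider the homomorphisms
$$\begin{aligned}\kappa&\colon A\to Z^1_c(\mathfrak g,\mathfrak a)\times\pi_0(A),& b&\mapsto(\theta_A(b),[b]),\\ \psi&\colon Z_1\to Z^1_c(\mathfrak g,\mathfrak a)\times\pi_0(A),& z&\mapsto(\Phi(z),\varepsilon[z]).\end{aligned}$$
By Lemma I.5, we are looking for a character $h$ with $\kappa\circ h=\psi$.

Since $\theta_A(A_0)=B^1_c(\mathfrak g,\mathfrak a)$, the flux condition says exactly that $\psi(Z_1)\subseteq\kappa(A)$. In particular Lemma IV.1 applies, so
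$$h_0\colon B_1\to A,\qquad\partial s\mapsto q_A\Big(\int_s\Omega\Big)$$
is well defined. By Lemma I.2(c), $\kappa\circ h_0=\psi|_{B_1}$.

The kernel $K$ of $\kappa$ is the image under $q_A$ of the vector space $\{v\in\mathfrak a:d_{\mathfrak g}v=0\}$. It is therefore divisible, hence injective as an abelian group. So $\kappa\colon A\to\kappa(A)$ has an additive section, and there is a homomorphism $h_1\colon Z_1\to A$ with $\kappa\circ h_1=\psi$. The difference $h_0-h_1|_{B_1}$ has values in $K$, so it extends to a homomorphism $h_2\colon Z_1\to K$. Then $h:=h_1+h_2$ extends $h_0$ and satisfies $\kappa\circ h=\psi$. ∎

**Theorem IV.3** (Integrability Criterion, [Ne04, Th. VI.7]). *Let $G$ be a connected Lie group and $A$ a smooth $G$-module with $A_0\cong\mathfrak a/\Gamma_A$, where $\mathfrak a$ is sequentially complete and $\Gamma_A$ is discrete. A cocycle $\omega\in Z^2_c(\mathfrak g,\mathfrak a)$ is integrated by an extension $A\hookrightarrow\hat G\twoheadrightarrow G$ with $\hat G$ connected if and only if*

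1. *$\Pi_\omega\subseteq\Gamma_A$, and*
2. *$F_\omega=\bar\theta_A\circ\gamma$ for some surjective homomorphism $\gamma\colon\pi_1(G)\to\pi_0(A)$.*

*For connected $A$, the second condition reads $F_\omega=0$.*

**Proof.** By Propositions II.1, III.1 and IV.2, an extension integrating $\omega$ with connecting homomorphism $\varepsilon$ exists if and only if $\Pi_\omega\subseteq\Gamma_A$ and $F_\omega=-\bar\theta_A\circ\varepsilon$. Such an extension is connected exactly when $\varepsilon$ is surjective. Put $\gamma=-\varepsilon$. ∎

## V. The exact sequence

We first show that the construction of Section II produces every extension.

**Lemma V.1.** *In Proposition III.1, the extension $\hat G$ is equivalent to $\hat G_h$.*

**Proof.** For $y\in\hat G$ with $q(y)=g$, choose $c\in C_1$ with $\partial c=[g]-[\mathbf 1]$, and put
$$\Psi(y):=[\,r(y)-r(\mathbf 1)-k_r(c),\ c,\ g\,].$$
This is independent of $c$ by the definition of $N$, and of $r$ by (3.2). The map $\Psi$ is the identity on $A$ and covers the identity of $G$.

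Let $y',g',c'$ be a second such triple. Compute $\Psi(y')$ with $r^y$ in place of $r$. Then (3.3) gives
$$\Psi(y)\Psi(y')=[\,r(yy')-r(\mathbf 1)-k_r(c+gc'),\ c+gc',\ gg'\,]=\Psi(yy').$$

For $y$ near $\mathbf 1$, let $\hat\alpha_y$ be the segment from $\mathbf 1$ to $y$ in a chart. Then
$$\Psi(y)=\Big[\,q_A\Big(\int_{\hat\alpha_y}\Theta\Big),\ q\circ\hat\alpha_y,\ q(y)\Big],$$
which is admissible in $y$. So $\Psi$ is a smooth homomorphism. As a morphism of principal bundles over $G$, it is a diffeomorphism. ∎

The sequence in [Ne04] is phrased in terms of the cohomology $H^n_s(G,A)$ of normalized group cochains that are smooth near the identity. We recall the standard translation into extensions (cf. [Ch46] for the argument).

A section $\sigma$ of an extension, with $\sigma(\mathbf 1)=\mathbf 1$ and smooth near $\mathbf 1$, gives the cocycle $f(g,g')=\sigma(g)\sigma(g')\sigma(gg')^{-1}$. Changing $\sigma$ changes $f$ by an arbitrary coboundary. Two extensions with the same $f$ are equivalent via $a\sigma(g)\mapsto a\sigma'(g)$.

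Conversely, $f\in Z^2_s(G,A)$ defines a group $A\times_fG$ with product $(a+g.a'+f(g,g'),gg')$. Choose an open symmetric identity neighborhood $V$ such that $f$ is smooth on $V^4\times V^4$. The left translates of $A\times V$ form an atlas in which left translations are smooth, and multiplication and inversion are smooth near $\mathbf 1$. Conjugation by an element of $A\times V$ is smooth near $\mathbf 1$, hence everywhere. These elements generate the group, so all conjugations are smooth, and $A\times_fG$ is a Lie group.

Thus $H^2_s(G,A)$ is the set of equivalence classes of extensions. The Lie bracket is the antisymmetrized mixed second-order term of the product [Mil83]. Hence $A\times_fG$ integrates the cocycle
$$Df(x,y)=d^2f(\mathbf 1,\mathbf 1)(x,y)-d^2f(\mathbf 1,\mathbf 1)(y,x),$$
where $d^2f$ is the mixed second derivative. Also, locally smooth $1$-cocycles are smooth, by the cocycle identity.

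**Theorem V.2** ([Ne04, Th. VII.2]). *Suppose that $A\cong\mathfrak a/\Gamma_A$ is connected. Then the sequence*
$$\begin{aligned}0&\to H^1_s(G,A)\xrightarrow{I}H^1_s(\tilde G,A)\xrightarrow{R}\mathrm{Hom}(\pi_1(G),A^G)\xrightarrow{\delta}H^2_s(G,A)\\&\xrightarrow{D}H^2_c(\mathfrak g,\mathfrak a)\xrightarrow{P}\mathrm{Hom}(\pi_2(G),A)\times\mathrm{Hom}(\pi_1(G),H^1_c(\mathfrak g,\mathfrak a))\end{aligned}$$
*is exact. Here $I$ is inflation, $R$ is restriction, $\delta(\chi)$ is the quotient of $A\rtimes\tilde G$ by the graph of $\chi$, and $P[\omega]=(q_A\circ\mathrm{per}_\omega,F_\omega)$.*

**Proof.** *At $H^2_c$.* The pair $(q_A\circ\mathrm{per}_\omega,F_\omega)$ is additive in $\omega$. By Theorem IV.3, it vanishes exactly when $\omega$ is integrated by an extension. Coboundaries are integrated by $A\rtimes G$. So $P$ is well defined and $\ker P=\operatorname{im}D$.

*At $H^2_s$.* The Lie algebra of $\delta(\chi)$ is $\mathfrak a\rtimes\mathfrak g$, so $D\circ\delta=0$. By Lemma V.1, an extension in $\ker D$ is equivalent to $\hat G_h$ for an equivariant character $h$ for $\omega=0$. Such an $h$ vanishes on $B_1$. Since $gz$ is homologous to $z$, it is a homomorphism $\pi_1(G)\to A^G$.

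Represent elements of $\tilde G$ by smooth paths $\alpha$ starting at $\mathbf 1$, and put
$$\varphi[\alpha]:=[0,\alpha,\alpha(1)]\in\hat G_h.$$
This is well defined because $h(B_1)=0$. It is a homomorphism because the pointwise product $\alpha\beta$ differs from $\alpha+\alpha(1)\beta$ by the boundary of the triangle $\alpha(u)\beta(t)$, $0\le t\le u\le1$. It is smooth because it is admissible near $\mathbf 1$, and it restricts to $h$ on $\pi_1(G)$. Therefore $(a,x)\mapsto a\varphi(x)$ is a surjective homomorphism $A\rtimes\tilde G\to\hat G_h$ and a local diffeomorphism. Its kernel is the graph of $-h$, so $\hat G_h$ represents $\delta(-h)$.

*At the first three terms.* For $f\in Z^1_s(\tilde G,A)$, $x\in\tilde G$ and $d\in\pi_1(G)$, we have
$$f(x)+x.f(d)=f(xd)=f(dx)=f(d)+f(x).$$
Thus $f$ restricts to a homomorphism $\pi_1(G)\to A^G$, and $f$ descends to $G$ exactly when this restriction vanishes. The coboundaries on $\tilde G$ are the inflations of those on $G$. So $I$ is injective, with image $\ker R$.

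Finally, a smooth homomorphic section of $\delta(\chi)$ has a unique expression $x\mapsto(f(x),x)$ on $\tilde G$. Such a formula defines a smooth homomorphic section precisely when $f$ is a smooth $1$-cocycle with $f|_{\pi_1(G)}=\chi$. Hence $\ker\delta=\operatorname{im}R$. ∎

## Appendix A. Two facts on singular homology

The first fact follows from the usual Mayer–Vietoris argument (cf. [Bre93, V.9]), which needs no partitions of unity on $G$.

**Lemma A.1.** *The inclusion of smooth singular chains of $G$ into continuous ones induces an isomorphism in homology.*

**Proof.** Call an open subset *good* if the assertion holds for it. Convex open subsets of a chart are good, by linear contraction. Barycentric subdivision preserves smoothness, so both theories have Mayer–Vietoris sequences. By the Five Lemma, $U\cup V$ is good whenever $U$, $V$ and $U\cap V$ are. Directed unions of good sets are good, since chains have compact support.

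By induction, finite unions of convex open sets in one chart are good, and hence so is every open subset of a chart domain. A second induction shows that finite unions of such subsets are good. Hence $G$ is good. ∎

The second fact is a case of Hopf's theorem on $H_2$ (cf. [Bro82, II.5, V.6]).

**Lemma A.2.** *The group $H_2(G)$ is generated by spherical classes and by the classes of tori $(u,t)\mapsto\alpha(u)\beta(t)$, where $\alpha,\beta$ are smooth loops at $\mathbf 1$.*

**Proof.** Gluing the triangles of a cycle along cancelling edges shows that $H_2(G)$ is generated by classes $f_*[\Sigma]$, where $\Sigma$ is a closed connected oriented surface and $f$ is continuous [Ha02, §2.1]. A surface of genus $n\geq1$ is a wedge of circles $a_1,b_1,\dots,a_n,b_n$ with one disc attached along $\prod[a_i,b_i]$. Every based loop in $G$ is homotopic to a smooth one, namely a reparametrized polygon in charts. After a homotopy, we may therefore assume that $f$ maps these circles to smooth loops $\alpha_i,\beta_i$ at $\mathbf 1$.

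Let $f'$ be the pinch map from $\Sigma$ onto a wedge of $n$ tori, followed by the maps $\alpha_i(u)\beta_i(t)$. Then $f'_*[\Sigma]$ is a sum of classes of the required tori. Since $f$ and $f'$ agree on the circles, their restrictions to the disc glue to a sphere representing $f_*[\Sigma]-f'_*[\Sigma]$. ∎

## References

[Bre93] Bredon, G. E., "Topology and Geometry," Graduate Texts in Math. **139**, Springer, 1993.

[Bro82] Brown, K. S., "Cohomology of Groups," Graduate Texts in Math. **87**, Springer, 1982.

[CS85] Cheeger, J., and J. Simons, *Differential characters and geometric invariants*, in: Lecture Notes in Math. **1167**, Springer, 1985, 50–80.

[Ch46] Chevalley, C., "Theory of Lie Groups I," Princeton Univ. Press, 1946.

[CE48] Chevalley, C., and S. Eilenberg, *Cohomology theory of Lie groups and Lie algebras*, Trans. Amer. Math. Soc. **63** (1948), 85–124.

[DJNV19] Diez, T., B. Janssens, K.-H. Neeb and C. Vizman, *Central extensions of Lie groups preserving a differential form*, arXiv:1906.03234.

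[GN26] Glöckner, H., and K.-H. Neeb, "Infinite-Dimensional Lie Groups," arXiv:2602.12362.

[Gr70] Gruenberg, K. W., "Cohomological Topics in Group Theory," Lecture Notes in Math. **143**, Springer, 1970.

[Ha02] Hatcher, A., "Algebraic Topology," Cambridge Univ. Press, 2002.

[He10] Hekmati, P., *Integrability criterion for abelian extensions of Lie groups*, Proc. Amer. Math. Soc. **138** (2010), 4137–4148.

[Ig95] Iglesias, P., *La trilogie du moment*, Ann. Inst. Fourier **45** (1995), 825–857.

[IZ26] Iglesias-Zemmour, P., *Geometric quantization by paths, Part II: The general case*, arXiv:2512.24627.

[Ko70] Kostant, B., *Quantization and unitary representations*, in: Lecture Notes in Math. **170**, Springer, 1970, 87–208.

[Mil83] Milnor, J., *Remarks on infinite-dimensional Lie groups*, in: "Relativité, groupes et topologie II" (Les Houches, 1983), North-Holland, 1007–1057.

[Ne02] Neeb, K.-H., *Central extensions of infinite-dimensional Lie groups*, Ann. Inst. Fourier **52** (2002), 1365–1442.

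[Ne04] Neeb, K.-H., *Abelian extensions of infinite-dimensional Lie groups*, Travaux Math. **15** (2004), 69–194; arXiv:math/0402303. Numbering refers to the version of February 2004.

[NV03] Neeb, K.-H., and C. Vizman, *Flux homomorphisms and principal bundles over infinite-dimensional manifolds*, Monatsh. Math. **139** (2003), 309–333.

[PS86] Pressley, A., and G. Segal, "Loop Groups," Oxford Univ. Press, 1986.

[Vi08] Vizman, C., *The path group construction of Lie group extensions*, J. Geom. Phys. **58** (2008), 860–873.
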